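\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathsf Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lead}{\operatorname{lead}}

\begin{document}

\title{Nested Polar Codes for Strong Secrecy on General Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a single nested polar code, followed by a memoryless symbol mapper and decoded by successive cancellation, achieves the capacity-equivocation region of every discrete memoryless wiretap channel under strong secrecy. No degradedness, symmetry, chaining or shared key is needed. The error probability and the unnormalized leakage are both at most $2^{-N^\beta}$, for any $\beta<1/2$, and the index sets can be computed in $O(N\log N)$ operations. For symmetric binary input channels we obtain semantic security with zero frozen bits and a polynomially small gap to the rate $C_M-C_W$, and we show that the exponent $1/2$ is optimal.
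\end{abstract}

\section{Introduction}
Arikan's polar codes \cite{Ari09} have length $N=2^n$ and are built from $G_N=RF^{\otimes n}$, where $R$ is the bit reversal and $F=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. We index rows and columns by binary strings in lexicographic order. Then $G_N[s,t]=1$ if and only if $t_r\le s_{n+1-r}$ for all $r$, and $G_N^{-1}=G_N$. We write $|s|$ for the number of ones in $s$, and $\bar s$ for its complement. Logarithms are binary.

For a binary input channel $W$ with uniform input, let $H(W)$ be the conditional entropy of the input given the output, and let $\Z(W)$ be the Bhattacharyya parameter. If $v$ is uniform and $vG_N$ is sent over $W$, the bit $v_s$ sees a channel $W^s$ whose output consists of the channel outputs and the earlier bits of $v$. We use the standard facts \cite{Ari09,GuX15} that $(W^s)^{s'}=W^{ss'}$, that $H(W^0)+H(W^1)=2H(W)$, and that
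\begin{equation}\label{eq:Z}
\Z(W^1)=\Z(W)^2,\qquad \Z(W^0)\le2\Z(W),\qquad \Z(W)^2\le H(W)\le\Z(W).
\end{equation}

Given $\mathcal B\subset\mathcal A\subset\{0,1\}^n$, the nested polar code $P(N,\mathcal A,\mathcal B)$ consists of the words $vG_N$ in which the frozen bits $v_{\mathcal A^c}$ have fixed public values. The bits in $\mathcal S=\mathcal A\setminus\mathcal B$ select a subcode, and the bits in $\mathcal B$ select a word in it. Averaged over uniform $v$, the error probability of successive cancellation (SC) decoding is at most $\sum_{s\in\mathcal A}\Z(W^s)$ \cite{Ari09}.

We need two lemmas on polarization. The first is due to Guruswami and Xia \cite{GuX15}. They treat symmetric channels. The general case follows by adding to the input a uniform bit known to the receiver, which makes the channel symmetric and changes no $H(W^s)$.

\begin{lem}\label{lem:rough}
There is an absolute constant $\Lambda\in[1/2,1)$ such that $\E\sqrt{H(W^s)(1-H(W^s))}\le\Lambda^j$ for every binary input channel $W$, when $s$ is uniform on $\{0,1\}^j$.
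\end{lem}

Put $\varepsilon=\Lambda^{j/2}$. Markov's inequality gives $P(\varepsilon<H(W^s)<1-\varepsilon)\le2\varepsilon$. Since $\E H(W^s)=H(W)$,
\begin{equation}\label{eq:rough}
P(H(W^s)\le\varepsilon)\ge1-H(W)-3\varepsilon,\qquad P(H(W^s)\ge1-\varepsilon)\ge H(W)-3\varepsilon .
\end{equation}

The second lemma is a version of the argument of Arikan and Telatar \cite{ArT09}. A set of strings is \emph{increasing} if it is closed under changing zeros to ones, and \emph{decreasing} if its complement is increasing. For $x>0$ and $p\le\ell/2$ define
\[
\sigma(f)=\sum_{r:\,f_r=0}2^{-(f_1+\dots+f_{r-1})},\qquad
\mathcal G_\ell(x,p)=\{f\in\{0,1\}^\ell:\ \sigma(f)\le x/2,\ |f|\ge p\}.
\]

\begin{lem}\label{lem:fine}
The set $\mathcal G_\ell(x,p)$ is increasing, and its complement has density at most $2\cdot2^{-x/8}+e^{-2(\ell/2-p)^2/\ell}$. Let $f\in\mathcal G_\ell(x,p)$, and let $z_0,\dots,z_\ell\ge0$ satisfy $z_0\le2^{-x}$, $z_r\le z_{r-1}^2$ when $f_r=1$, and $z_r\le2z_{r-1}$ when $f_r=0$. Then $z_\ell\le2^{-x2^{p-1}}$.
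\end{lem}
\begin{IEEEproof}
Changing a zero to a one can only decrease $\sigma$, so the set is increasing. Induction on $\ell$ gives $\log(1/z_\ell)\ge2^{|f|}(x-\sigma(f))$, which proves the last claim.

Extend a uniform $f$ to an infinite string, and let $g_i$ be the number of zeros preceded by exactly $i$ ones. Then $P(g_i=g)=2^{-g-1}$ and $\sigma(f)/2\le\sum_{i\ge0}2^{-i-1}g_i$. By convexity $\E2^{\sigma(f)/4}\le\E2^{g_0/2}<2$. Markov's inequality bounds $P(\sigma(f)>x/2)$, and Hoeffding's inequality bounds $P(|f|<p)$.
\end{IEEEproof}

Andersson, Rathi, Thobaben, Kliewer and Skoglund \cite{And10} showed that nested polar codes achieve the capacity-equivocation region of degraded symmetric wiretap channels under weak secrecy; see also \cite{MaVa11,HoSh10,KoEG10}. Mahdavifar and Vardy \cite{MaVa11} obtained strong secrecy, but could guarantee reliability only for a noiseless main channel. \c{S}a\c{s}o\u{g}lu and Vardy \cite{SaVa13} obtained both by chaining many polar blocks. Chained schemes for general channels were given in \cite{GuBa17,ChBl16}; they rely on a secret seed that is shared in advance or sent separately. Whether plain polar codes achieve the secrecy capacity with strong secrecy is stated as an open problem in \cite{MaAb24}, and the same reliability obstacle appears in \cite{LuBi26}.

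The closest earlier work is the two-layer scheme of Sutter, Renes and Renner \cite{SRR13}, which is strongly secure on general channels. On symmetric channels it can be read as a nested polar code, so a qualitative answer to the problem above is implicit there. We take from it the idea of polarizing the wiretapper's channel with the inner frozen bits as side information. In that scheme the inner layer, of length $N_1$, does all the error correction and gives error about $2^{-N_1^\beta}$. The outer layer, of length $N_2=N/N_1$, gives leakage about $2^{-N_2^\beta}$.\footnote{The secrecy bound in \cite{SRR13} is written in terms of the total length, but its proof applies the polarization theorem at the outer length.} This bounds both quantities by $2^{-N^\beta}$ only for $\beta<1/4$. No efficient construction of the index sets is given there.

We make the inner layer very short and let the outer layer provide both reliability and secrecy. This requires outer frozen bits, which couple the inner blocks and are known to the wiretapper. The main new step is to show that they do not help her. Section \ref{se:wiretap} gives the coding theorem, Section \ref{se:frozen} proves this step, and Section \ref{se:sym} treats symmetric channels and the optimality of the exponent.

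\section{Nested Polar Wiretap Codes}\label{se:wiretap}
Alice communicates with Bob over a memoryless channel $P_{YZ|X}$ with finite alphabets. Bob observes $Y$ and the wiretapper, Eve, observes $Z$ \cite{Wyn75}. A pair $(R,R_e)$ is achievable if a uniform message can be sent reliably at a rate approaching $R$, with equivocation at Eve approaching at least $R_e$ per channel use. Csisz\'ar and K\"orner \cite{CsK78} showed that the achievable pairs are those satisfying
\begin{equation}\label{eq:region}
0\le R_e\le R\le I(U;Y),\qquad R_e\le I(U;Y|Q)-I(U;Z|Q)
\end{equation}
for some Markov chain $Q\to U\to X\to(Y,Z)$ on finite alphabets.

To use a binary code on this channel we follow Gallager \cite{Gal68}. A \emph{$b$-bit mapper}, with $b$ a power of two, is a channel from $\F^b$ to the input alphabet. Alice cuts her codeword into groups of $b$ consecutive bits and passes each group independently through the mapper. She thus uses the channel $N/b$ times.

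\begin{thm}\label{thm:main}
Let $(R,R_e)$ satisfy (\ref{eq:region}), and let $\beta<1/2$ and $\epsilon>0$. There is a $b$-bit mapper such that, for all large $n$, there is a nested polar code $P(N,\mathcal A,\mathcal B)$ with
\[
b|\mathcal A|/N>R-\epsilon,\qquad b|\mathcal S|/N>R_e-\epsilon,
\]
for which, when $v_{\mathcal A}$ is uniform, the SC error probability $P_e$ and the leakage satisfy
\[
P_e\le2^{-N^\beta},\qquad I(v_{\mathcal S};Z^{N/b})\le2^{-N^\beta}.
\]
Encoding, decoding and the computation of $\mathcal A$ and $\mathcal B$ take $O(N\log N)$ real operations. All but a vanishing fraction of the choices of the frozen values are suitable.
\end{thm}

The message $v_{\mathcal A}$ then has equivocation at least $|\mathcal S|-2^{-N^\beta}$. So the whole region is achieved, and the part $v_{\mathcal S}$ of the message is strongly secret.

We first prove a quantitative statement for a fixed mapper. Write a uniform input of the mapper as $wG_b$, and split $w=(w',w'')$ into an initial part, possibly empty, and the rest. Put
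\[
R_1=I(w;Y),\qquad R_2=I(w'';Y|w')-I(w'';Z|w').
\]
Let $W_s$ be the channel from $v_s$ to Bob's outputs and the earlier bits of $v$. The SC bound above holds with $W_s$ in place of $W^s$.

\begin{thm}\label{thm:quant}
Fix the channel, the mapper and $\beta<1/2$. There are $c,\theta>0$ with the following property. For all large $n$ and every integer $j$ with $\frac16\log n\le j\le\theta n$, there are sets $\mathcal S\subset\mathcal A$ such that
\[
b|\mathcal A|/N\ge R_1-2^{-cj},\qquad b|\mathcal S|/N\ge R_2-2^{-cj},
\]
and, for $v$ uniform on $\F^N$,
\begin{equation}\label{eq:quant}
\sum_{s\in\mathcal A}\Z(W_s)\le2^{-N^\beta},\qquad I(v_{\mathcal S};Z^{N/b},v_{\mathcal A^c})\le2^{-N^\beta}.
\end{equation}
The sets can be computed in $2^{O(8^j)}+O(N\log N)$ real operations.
\end{thm}
\begin{IEEEproof}
We use the following factorization. Let $N=KL$ with $L=2^\ell$, and write an index as $(q,f)$ with $f\in\{0,1\}^\ell$. Define a $K\times L$ array $u$ by $u_{q,\cdot}=v_{q,\cdot}G_L$. The formula for the entries of $G_N$ shows that the $t$th group of $K$ consecutive code bits is $u_tG_K$, where $u_t$ is column $t$ of $u$. The columns and their channel outputs are i.i.d., and $W_{(q,f)}=(W_q)^f$, where $W_q$ refers to length $K$.

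We take $K=b8^j$ and $\varepsilon=\Lambda^{j/2}$, and build the code in three stages, of lengths $b4^j$, $K$ and $N$. Note that $j\to\infty$ as $n\to\infty$. We write $\Delta$ for any quantity that is $O(2^{-c'j})$ for some constant $c'>0$.

\emph{First stage.} At length $b4^j$ Bob's channels are $(W_i)^s$, where $s\in\{0,1\}^{2j}$ and $W_i$ is the channel from $w_i$ to $(Y,w_1,\dots,w_{i-1})$. Let $\mathcal A_0$ be the set of indices $(i,s)$ with $\Z((W_i)^s)\le2^{-2^{j/4}}$.

By (\ref{eq:Z}) and (\ref{eq:rough}), after the first $j$ steps a fraction at least $1-H(W_i)-3\varepsilon$ of the channels have $\Z\le\sqrt\varepsilon$. Apply Lemma \ref{lem:fine} to the next $j$ steps, with $2^{-x}=\sqrt\varepsilon$ and $p=j/4$. It follows that for each $i$ at most $4^j(H(W_i)+\Delta)$ of the indices $(i,s)$ lie outside $\mathcal A_0$. By the chain rule,
\begin{equation}\label{eq:A0}
|\mathcal A_0|\ge4^j(R_1-\Delta).
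\end{equation}

Let $\tilde v$ be the uniform input at this length, and let $\tilde z$ be Eve's output. For $q_0\in\mathcal A_0$, let $\tilde W_{q_0}$ be the channel from $\tilde v_{q_0}$ to $\tilde z$, the earlier bits of $\tilde v$, and \emph{all} the bits $\tilde v_{\mathcal A_0^c}$. Split $\tilde v=(\tilde v',\tilde v'')$ according to whether $w_i$ belongs to $w'$ or $w''$. These parts are invertible linear images of the sequences of $w'$ and of $w''$. At most $4^j(H(w''|Y,w')+\Delta)$ bits of $\tilde v''$ lie outside $\mathcal A_0$. Hence
\begin{equation}\label{eq:ent}
\sum_{q_0\in\mathcal A_0}H(\tilde W_{q_0})=H(\tilde v|\tilde z,\tilde v_{\mathcal A_0^c})
\ge H(\tilde v''|\tilde z,\tilde v')-4^j(H(w''|Y,w')+\Delta)=4^j(R_2-\Delta).
\end{equation}

\emph{Second stage.} We apply $j$ more steps and freeze nothing new. Let $\mathcal A_1=\mathcal A_0\times\{0,1\}^j$. By (\ref{eq:Z}), every $q\in\mathcal A_1$ has $\Z(W_q)\le2^{-x_0}$, where $x_0=2^{j/4}-j$. Let
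\[
\mathcal M=\{(q_0,s)\in\mathcal A_1:\ \Z((\tilde W_{q_0})^s)\ge1-\varepsilon\}.
\]
By (\ref{eq:Z}), (\ref{eq:rough}) and (\ref{eq:ent}),
\begin{equation}\label{eq:M}
|\mathcal M|\ge8^j(R_2-\Delta).
\end{equation}

For $q=(q_0,s)\in\mathcal M$, let $E_t^{(q)}$ consist of Eve's outputs for column $t$ and the bits $u_{q',t}$ with $q'<q$ or $q'\notin\mathcal A_1$. Up to relabeling, the channel from $u_{q,t}$ to $E^{(q)}_t$ is $(\tilde W_{q_0})^s$. Its Bhattacharyya parameter is $\E\sqrt{1-D^2}$, where $D=\E[(-1)^{u_{q,t}}|E_t^{(q)}]$. Jensen's inequality therefore gives
\begin{equation}\label{eq:bias}
\E|D|\le\rho:=\sqrt{2\varepsilon}.
\end{equation}

\emph{Third stage.} Fix $\gamma\in(\max(\beta,0),1/2)$ and put $p=\gamma\ell$. Define
\[
\mathcal F=\mathcal G_\ell(x_0,p)^c,\qquad
\mathcal H=\{f\notin\mathcal F:\ \bar f\in\mathcal G_\ell(\log\tfrac1{8\rho},p)\},
\]
\[
\mathcal A=\mathcal A_1\times\mathcal F^c,\qquad \mathcal S=\mathcal M\times\mathcal H .
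\]
Put $\delta=\rho^2/(2K)$ and $\phi=\delta/(\ell+K)$. Since $\varepsilon\ge2^{-j/2}$ and $\ell\le n\le K^2$, we have $\delta\ge K^{-2}$ and $\phi\ge K^{-4}/2$.

Choose $\theta$ so small that, for some $\beta'>\beta$ and all large $n$,
\[
e^{-2(1/2-\gamma)^2\ell}\le K^{-4}/4,\qquad K^{-2}L^\gamma\ge N^{\beta'} .
\]
Also $2\cdot2^{-x_0/8}\le K^{-4}/4$ for large $j$. Lemma \ref{lem:fine} then gives $|\mathcal F|\le\phi L$ and $|\mathcal H|\ge(1-\Delta)L$. With (\ref{eq:A0}) and (\ref{eq:M}) this proves the rate bounds. The same lemma gives $\Z(W_s)\le2^{-L^\gamma}$ for all $s\in\mathcal A$, which proves the first bound in (\ref{eq:quant}).

We turn to Eve. Let $v_{*,\mathcal F}$ denote all the bits $v_{q',f}$ with $f\in\mathcal F$. Her outputs, the frozen bits and the rows of $v$ before row $q$ are functions of $(E_t^{(q)})_t$ and $v_{*,\mathcal F}$. By the chain rule,
\[
I(v_{\mathcal S};Z^{N/b},v_{\mathcal A^c})\le\sum_{q\in\mathcal M}\Big(|\mathcal H|-H\big(v_{q,\mathcal H}\,\big|\,(E^{(q)}_t)_t,v_{*,\mathcal F}\big)\Big).
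\]
By (\ref{eq:bias}), Lemma \ref{lem:key} below applies to each term. The sum is thus at most $KL(L+5)e^{-\delta L^\gamma}$, which is at most $2^{-N^\beta}$ for large $n$.

Finally, $\mathcal A_0$ and $\mathcal M$ can be found by exhaustive summation in $2^{O(K)}$ operations. Membership in $\mathcal F$ or $\mathcal H$ is tested in $O(\ell)$ operations.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take $Q,U,X$ as in (\ref{eq:region}), and let $w'$ and $w''$ have $b/2$ bits each. Choose a function $\hat Q$ of $w'$ whose law is within $O(2^{-b/2})$ of $P_Q$. Choose a function $\hat U$ of $(\hat Q,w'')$ whose conditional law given $\hat Q$ is within $O(2^{-b/2})$ of $P_{U|Q}$. The mapper recovers $w$ from $wG_b$ and draws $X$ from $P_{X|U}(\cdot|\hat U)$. Then
\[
R_1=I(\hat U;Y),\qquad R_2=I(\hat U;Y|\hat Q)-I(\hat U;Z|\hat Q).
\]
By continuity we can fix $b$ with $R_1>R-\epsilon/2$ and $R_2>R_e-\epsilon/2$.

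Apply Theorem \ref{thm:quant} with an exponent $\beta_1\in(\max(\beta,0),1/2)$ and $j=\lceil\frac16\log n\rceil$. Then $8^j=O(\sqrt n)$, so the construction takes $O(N\log N)$ operations. The bounds (\ref{eq:quant}) control the error and the leakage averaged over the frozen values. By Markov's inequality, both are at most $2^{-N^\beta}$ outside a fraction $2\cdot2^{N^\beta-N^{\beta_1}}$ of these values. Since $b$ is fixed, the mapper adds only $O(N)$ operations to polar encoding and SC decoding.
\end{IEEEproof}

\section{The Outer Frozen Bits}\label{se:frozen}
We label the $L=2^\ell$ columns by strings $t\in\{0,1\}^\ell$, in bit-reversed order. The relation $v_{q,\cdot}=u_{q,\cdot}G_L$ then reads
\begin{equation}\label{eq:mono}
v_{q,f}=\sum_th_f(t)u_{q,t},\qquad h_f(t)=\prod_{r:\,f_r=1}t_r .
\end{equation}
This is the monomial description of polar codes \cite{BDOT16}. The next lemma completes the proof of Theorem \ref{thm:quant}. It assumes nothing about what Eve knows of the rows other than $q$.

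\begin{lem}\label{lem:key}
Let $(u_t,E_t)$, $t\in\{0,1\}^\ell$, be i.i.d.\ pairs, with $u_t\in\F^K$ and $E_t$ in a finite set. Define $v$ by (\ref{eq:mono}). Let $0<\rho\le1/16$, and suppose that for some $q$
\[
\E\big|\E[(-1)^{u_{q,t}}|E_t]\big|\le\rho .
\]
Put $\delta=\rho^2/(2K)$ and $\phi=\delta/(\ell+K)$. Let $\mathcal F$ be a decreasing set with $|\mathcal F|\le\phi L$. Let $\mathcal H$ be disjoint from $\mathcal F$, with $\bar f\in\mathcal G_\ell(\log\frac1{8\rho},p)$ for all $f\in\mathcal H$. Then
\[
|\mathcal H|-H\big(v_{q,\mathcal H}\,\big|\,(E_t)_t,v_{*,\mathcal F}\big)\le L(L+5)e^{-\delta2^p}.
\]
\end{lem}

We prepare the proof with two lemmas on subspaces of $\F^L$. Every nonzero $c\in\F^L$ is a sum of distinct monomials $h_f$. Let $\lead(c)$ be the lexicographically largest $f$ that occurs, and put
\[
\mathcal L(T)=\{\lead(c):\ c\ne0,\ \supp c\subset T\}.
\]
For a subspace $\mathcal V$, let $\supp\mathcal V$ be the union of the supports of its words, and let $\mathcal V(T)$ be the subspace of words supported in $T$. A random set \emph{of density $z$} contains each point independently with probability $z$.

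Part (b) of the following lemma combines the footprint bound \cite{GeHo00} with Harris' inequality \cite{Har60}. The latter states that $|\mathcal U\cap\mathcal F|\le|\mathcal U||\mathcal F|/L$ when $\mathcal U$ is increasing and $\mathcal F$ is decreasing.

\begin{lem}\label{lem:lead}
Let $\mathcal F$ be decreasing, with $|\mathcal F|\le\phi L$.

(a) If $T$ is a random set of density $z_0$, then $P(f\in\mathcal L(T))=z_\ell$, where $z_r=z_{r-1}^2$ if $f_r=0$, and $z_r=2z_{r-1}-z_{r-1}^2$ if $f_r=1$.

(b) If $\lead(c)\in\mathcal F$ for all nonzero $c\in\mathcal V$, then $\dim\mathcal V\le\phi|\supp\mathcal V|$.

(c) Suppose that $c$ has a monomial outside $\mathcal F$, and that every such monomial $f$ has $|\bar f|\ge p$. Then $|\supp c|\ge2^p$.
\end{lem}
\begin{IEEEproof}
(a) Write $f=(f_1,f')$ and $c=c^0+t_1c^1$, where $c^0$ and $c^1$ do not depend on $t_1$. Let $T_0$ and $T_1$ be the sections of $T$ at $t_1=0$ and $t_1=1$. On these two halves $c$ equals $c^0$ and $c^0+c^1$. If $f_1=0$, then $\lead(c)=f$ forces $c^1=0$, so $f\in\mathcal L(T)$ if and only if $f'\in\mathcal L(T_0\cap T_1)$. If $f_1=1$, then $c^1$ can be any word supported in $T_0\cup T_1$, so $f\in\mathcal L(T)$ if and only if $f'\in\mathcal L(T_0\cup T_1)$. Now use induction.

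(b) A subspace of dimension $k$ has exactly $k$ leading monomials, so $|\mathcal L(T)|=|T|$. Suppose $\lead(c)=f$ and $f_r=0$. Then $t_rc$ is supported in $\supp c$, and its leading monomial is $f$ with $f_r$ changed to one. Thus $\mathcal L(T)$ is increasing. For $T=\supp\mathcal V$ we get $\dim\mathcal V\le|\mathcal L(T)\cap\mathcal F|\le\phi|T|$.

(c) Among the monomials of $c$ outside $\mathcal F$, choose $f$ maximal in the coordinatewise order. Since $\mathcal F$ is decreasing, $f$ is maximal among all monomials of $c$. Fix the variables $t_r$ with $f_r=0$ in any of the $2^{|\bar f|}$ possible ways. The restriction of $c$ still contains $h_f$, so it is nonzero somewhere.
\end{IEEEproof}

The next lemma passes from the supports of subcodes to the effect of erasures. Related arguments for transitive codes appear in \cite{PSZ25,RaSp22}.

\begin{lem}\label{lem:death}
Suppose that $\dim\mathcal V'\le\phi|\supp\mathcal V'|$ for every subspace $\mathcal V'$ of $\mathcal V\subset\F^L$. If $J$ is a random set of density $z\in(0,1)$ and $m\ge0$, then
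\[
\E\,2^{m\dim\mathcal V(J)}\le\exp(2^mLz^{1/\phi}).
\]
\end{lem}
\begin{IEEEproof}
Give the points independent exponential lifetimes of mean one. Let $J_\tau$ be the set of points alive at time $\tau$, and let $D_\tau=\dim\mathcal V(J_\tau)$. The death of a point lowers $D_\tau$ by one if the point lies in $\supp\mathcal V(J_\tau)$, and otherwise leaves it unchanged.

Put $\tau_0=\ln(1/z)$ and $\psi(\tau)=1+(2^m-1)e^{(\tau-\tau_0)/\phi}$. Then $\psi'=(\psi-1)/\phi$, so
\[
\frac{d}{d\tau}\E\,\psi^{D_\tau}=\E\Big[\psi^{D_\tau-1}(\psi-1)\big(D_\tau/\phi-|\supp\mathcal V(J_\tau)|\big)\Big]\le0 .
\]
Hence $\E\,2^{mD_{\tau_0}}\le\psi(0)^L\le\exp(2^mLz^{1/\phi})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:key}]
We give Eve more information, until her uncertainty about each column is at most one bit. Secrecy then becomes a question of linear independence, which we settle by a union bound.

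\emph{Step 1: one unknown bit per column.} Consider one column and drop the index $t$. Fix a value of $E$, and let $\pi$ be the conditional law of $u$. Put $\alpha_i=\pi(u_q=i)$ and $\alpha=\min(\alpha_0,\alpha_1)$. If $\alpha>0$, give each pair $\{u,u'\}$ with $u_q=0$ and $u'_q=1$ the weight
\[
2\alpha\,\pi(u)\pi(u')/(\alpha_0\alpha_1).
\]
Dividing each weight equally between its two points uses mass $\alpha\pi(u)/\alpha_{u_q}\le\pi(u)$ at $u$. Assign the remaining mass, of total $|\alpha_0-\alpha_1|$, to singletons.

This writes $\pi$ as a mixture of uniform laws on pairs and singletons. So there is a random set $O$ of one or two points such that $u$ is uniform on $O$ given $(E,O)$. Let $\xi$ be the sum of the two points of $O$, or $\xi=0$ if $O$ is a singleton. Then $P(\xi=0)\le\rho$, and $\xi_q=1$ whenever $\xi\ne0$.

To \emph{reveal} the column on an event determined by $\xi$ and independent coins means to replace $O$ by $\{u\}$ on that event. Afterwards $u$ is still uniform on $O$ given $(E,O)$. Put $\eta=\rho/K$. As long as some affine function $g:\F^K\to\F$ satisfies
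\[
0<P(\xi\ne0,\ g(\xi)=1)<\eta,
\]
reveal the column on this event. Each such step lowers the dimension of the affine hull of the nonzero values of $\xi$. So there are at most $K$ steps, after which $P(\xi=0)\le2\rho$. Finally, reveal on an independent coin so that $P(\xi=0)=2\rho$ exactly. This does not change the law of $\xi$ given $\xi\ne0$.

Parametrize the final affine hull bijectively and affinely by $\omega\in\F^m$, where $m\le K$. Apply the stopping condition to $g$ and to $g+1$. It shows that, given $\xi\ne0$,
\begin{equation}\label{eq:spread}
P(\langle a,\omega\rangle=i)\ge\eta\qquad\text{for all nonzero }a\in\F^m\text{ and }i\in\F .
\end{equation}

Do this independently in every column. The set $\mathcal R=\{t:\xi_t=0\}$ is a random set of density $2\rho$. For $t\in\mathcal R$ we draw a dummy $\omega_t$ from the same law. Then the $\omega_t$ are i.i.d., satisfy (\ref{eq:spread}), and are independent of $\mathcal R$.

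\emph{Step 2: linear algebra.} Let $\mathcal D$ be the span of the $h_f$ with $f\in\mathcal F$. Let $\mathcal C$ be the span of the $h_f$ with $f\in\mathcal F\cup\mathcal H$. Given all $(E_t,O_t)$, we have $u_t=u_t^\circ+\lambda_t\xi_t$, where $u_t^\circ$ is known and the $\lambda_t$, $t\notin\mathcal R$, are independent uniform bits.

By (\ref{eq:mono}), $v_{q',f}$ is a known bit plus a linear form in these $\lambda_t$, with coefficients $h_f(t)\xi_{q',t}$. Each $\xi_{q',t}$ is a fixed affine function of $\omega_t$. Hence every linear combination of the bits $v_{*,\mathcal F}$ has coefficients
\[
c_0(t)+\langle a(t),\omega_t\rangle,\qquad c_0\in\mathcal D,\quad a\in\mathcal D^m,
\]
where $a(t)\in\F^m$ lists the values at $t$ of the $m$ words of $a$. The bit $v_{q,f}$ has coefficients $h_f(t)$, because $\xi_{q,t}=1$ for $t\notin\mathcal R$.

The bits $v_{q,\mathcal H}$ are uniform given $v_{*,\mathcal F}$ if their forms are linearly independent modulo the forms of $v_{*,\mathcal F}$. This holds unless there are $c\in\mathcal C\setminus\mathcal D$ and $a\in\mathcal D^m$ with
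\begin{equation}\label{eq:fail}
c(t)=\langle a(t),\omega_t\rangle\qquad\text{for all }t\notin\mathcal R .
\end{equation}
Call this event a \emph{failure}. It is determined by the sets $O_t$, and conditioning reduces entropy. So it suffices to show that a failure has probability at most $(L+5)e^{-\delta d}$, where $d=2^p$.

\emph{Step 3: counting.} Let $T(a)=\{t:a(t)\ne0\}$. By Lemma \ref{lem:lead}(b), Lemma \ref{lem:death} applies to $\mathcal D$. With $J$ of density $e^{-\delta}$ it gives
\begin{equation}\label{eq:enum}
\sum_{a\in\mathcal D^m}e^{-\delta|T(a)|}=\E\,2^{m\dim\mathcal D(J)}\le\exp(2^KLe^{-(\ell+K)})\le e .
\end{equation}

Generate $\mathcal R$ through a chain $\mathcal R\subset\mathcal R'\subset\mathcal R''$, independent of the $\omega_t$. Here $\mathcal R''$ has density $8\rho$, and each smaller set keeps each point of the next larger one independently with probability $1/2$. Let $\Gamma$ be the event $\mathcal L(\mathcal R'')\cap\mathcal H=\emptyset$. By Lemma \ref{lem:lead}(a) and Lemma \ref{lem:fine} applied to $\bar f$, and since $\log\frac1{8\rho}\ge1$,
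\begin{equation}\label{eq:gamma}
P(\Gamma^c)\le L2^{-d/2}\le Le^{-\delta d}.
\end{equation}
On $\Gamma$, every nonzero word of $\mathcal C(\mathcal R'')$ has its leading monomial in $\mathcal F$. So, conditionally on $\mathcal R''$, Lemmas \ref{lem:lead}(b) and \ref{lem:death} apply to $\mathcal C(\mathcal R'')$ with $z=1/2$. As $1/\phi\ge\ell+2$, they give
\begin{equation}\label{eq:null}
\E\big[1_\Gamma\,4^{\dim\mathcal C(\mathcal R')}\big]\le\exp(4L2^{-1/\phi})\le e .
\end{equation}

\emph{Step 4: the union bound.} Fix $a\in\mathcal D^m$ and put $T=T(a)$. Condition on $\mathcal R''$, on $\mathcal R'$, and on the $\omega_t$ with $t\notin\mathcal R'$. The words $c\in\mathcal C$ that satisfy the equations (\ref{eq:fail}) for $t\notin\mathcal R'$ form a coset of $\mathcal C(\mathcal R')$, or there are none.

Take such a word $c\notin\mathcal D$. It has weight at least $d$ by Lemma \ref{lem:lead}(c), and $\supp c\setminus T\subset\mathcal R'$. For (\ref{eq:fail}) to hold, two things must happen.
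\begin{itemize}
\item Every point of $\supp c\setminus T$ must lie in $\mathcal R$. For each point this has probability $1/2$.
\item Every point of $T\cap\mathcal R'$ must lie in $\mathcal R$ or satisfy its equation. By (\ref{eq:spread}), for each point this has probability at most $1-\eta/2$.
\end{itemize}
These events are conditionally independent for distinct points. So the conditional probability of a failure with this $a$ is at most
\[
2^{\dim\mathcal C(\mathcal R')}\;2^{-(d-|T|)^+}\,(1-\eta/2)^{|T\cap\mathcal R'|}.
\]
Since $\mathcal R'$ has density $4\rho$ and $\rho\eta=2\delta$,
\[
\E(1-\eta/2)^{2|T\cap\mathcal R'|}\le\E(1-\eta/2)^{|T\cap\mathcal R'|}=(1-4\delta)^{|T|}\le e^{-4\delta|T|}.
\]
By the Cauchy--Schwarz inequality and (\ref{eq:null}), the probability that $\Gamma$ holds and a failure occurs with this $a$ is at most
\[
\sqrt e\;2^{-(d-|T|)^+}e^{-2\delta|T|}\le\sqrt e\;e^{-\delta d}e^{-\delta|T|}.
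\]
Sum over $a$ using (\ref{eq:enum}), and add (\ref{eq:gamma}). A failure has probability at most $(L+e^{3/2})e^{-\delta d}\le(L+5)e^{-\delta d}$.
\end{IEEEproof}

\section{Symmetric Channels}\label{se:sym}
Now let Bob's channel $W$ and Eve's channel $\tilde W$ be symmetric binary input channels, with capacities $C_M>C_W$. We do not assume that $\tilde W$ is degraded. When it is, $C_M-C_W$ is the secrecy capacity and we are in the setting of \cite{And10}. No mapper is used, and the bits $v_{\mathcal B}$ are uniform and independent of the message $v_{\mathcal S}$. A leakage bound that holds for all message distributions implies semantic security \cite{BTV12}.

\begin{thm}\label{thm:sym}
(a) For every $\beta<1/2$ there is $c>0$ such that, for all large $n$, there is a nested polar code with zero frozen bits and
\[
|\mathcal A|/N\ge C_M-N^{-c},\qquad|\mathcal S|/N\ge C_M-C_W-N^{-c},
\]
for which $P_e\le2^{-N^\beta}$ and $I(v_{\mathcal S};Z^N)\le2^{-N^\beta}$ for every distribution of $v_{\mathcal S}$.

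(b) Suppose that $C_M<1$ and $C_W>0$, and fix $r>0$. For every nested polar code with $|\mathcal S|\ge rN$ and uniform $v_{\mathcal S}$, both the leakage and the message error probability of any decoder are at least $2^{-N^{1/2+o(1)}}$.
\end{thm}
\begin{IEEEproof}
(a) Apply Theorem \ref{thm:quant} with $b=1$, $w'$ empty and $j=\lfloor\theta n\rfloor$. On a symmetric channel the SC bound holds for every input vector \cite{Ari09}, \cite[Prop.~3]{MaVa11}.

Adding a fixed vector to $v$ only permutes Eve's output alphabet. Hence the leakage does not depend on the frozen values, and it is unchanged when the distribution of $v_{\mathcal S}$ is translated. It is concave in that distribution, so it is largest for the uniform one, where (\ref{eq:quant}) applies.

(b) By Hoeffding's inequality $\mathcal S$ contains an index $s$ with $|s|=n/2+O(\sqrt n)$. Row $s$ of $G_N$ has weight $d_1=2^{|s|}$. Even if Bob is told all other bits of $v$, he must decide $v_s$ from $d_1$ uses of $W$. This test has Bhattacharyya parameter $\Z(W)^{d_1}$, so he errs with probability at least $\Z(W)^{2d_1}/4$. Here $\Z(W)>0$ because $C_M<1$.

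Also, $v_s$ is the sum of $d_2=2^{n-|s|}$ code bits. Eve's bitwise hard decisions, with ties broken at random, form a binary symmetric channel with crossover probability $(1-\tau)/2$, where $\tau>0$ because $C_W>0$. The sum of her decisions on those $d_2$ bits has correlation $\tau^{d_2}$ with $v_s$. By Pinsker's inequality $I(v_s;Z^N)\ge\tau^{2d_2}/2$. Both $d_1$ and $d_2$ equal $N^{1/2+o(1)}$.
\end{IEEEproof}

With the smallest allowed $j$, part (a) holds with a gap $o(1)$ and a deterministic construction in $O(N\log N)$ operations. We do not obtain the polynomial gap and an efficient construction at the same time. On asymmetric channels our secrecy bound is for uniform messages, and the frozen values come from averaging.

Our index sets differ from those of \cite{And10} and \cite{MaVa11}, and we make no claim about those sets. The usual analysis bounds the leakage by the sum of the capacities of Eve's channels $\tilde W^s$ over the frozen and secret indices. An example shows that this cannot give Theorem \ref{thm:sym}(a). Let $W$ and $\tilde W$ be erasure channels with erasure probabilities $0<e_m<e_w<1$. Let $s$ consist of $k$ ones followed by $\lceil2^k\log(1/e_w)\rceil$ zeros, with $k$ large. Then $W^s$ has erasure probability at least $e_m^{2^k}\ge N^{-\log e_m/\log e_w}$, so $s$ must be frozen if the SC error is to be $2^{-N^\beta}$ with $\beta>0$. But with $x=e_w^{2^k}\le1/2$, the capacity of $\tilde W^s$ is at least $(1-x)^{2/x}\ge1/16$. Thus some frozen bits are necessarily visible to Eve in the SC order, and Lemma \ref{lem:key} is what shows that they do no harm.

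\begin{thebibliography}{99}
\bibitem{Ari09} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
\bibitem{GuX15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015; arXiv:1304.4321.
\bibitem{ArT09} E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{And10} M.~Andersson, V.~Rathi, R.~Thobaben, J.~Kliewer, and M.~Skoglund, ``Nested polar codes for wiretap and relay channels,'' \emph{IEEE Commun. Lett.}, vol.~14, no.~8, 2010.
\bibitem{MaVa11} H.~Mahdavifar and A.~Vardy, ``Achieving the secrecy capacity of wiretap channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011; arXiv:1007.3568.
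\bibitem{HoSh10} E.~Hof and S.~Shamai, ``Secrecy-achieving polar-coding for binary-input memoryless symmetric wire-tap channels,'' arXiv:1005.2759, 2010.
\bibitem{KoEG10} O.~O. Koyluoglu and H.~El~Gamal, ``Polar coding for secure transmission and key agreement,'' arXiv:1003.1422, 2010.
\bibitem{SaVa13} E.~\c{S}a\c{s}o\u{g}lu and A.~Vardy, ``A new polar coding scheme for strong security on wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{GuBa17} T.~C. Gulcu and A.~Barg, ``Achieving secrecy capacity of the wiretap channel and broadcast channel with a confidential component,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017; arXiv:1410.3422.
\bibitem{ChBl16} R.~A. Chou and M.~R. Bloch, ``Polar coding for the broadcast channel with confidential messages: A random binning analogy,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016; arXiv:1411.0281.
\bibitem{MaAb24} H.~Mahdavifar and F.~Abbasi, ``Finite-length analysis of polar secrecy codes for wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2024; arXiv:2407.01401.
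\bibitem{LuBi26} L.~Luzzi and V.~Bioglio, ``Finite-blocklength performance of polar wiretap codes under a total variation secrecy constraint,'' arXiv:2603.28109, 2026.
\bibitem{SRR13} D.~Sutter, J.~M. Renes, and R.~Renner, ``Efficient one-way secret-key agreement and private channel coding via polarization,'' in \emph{Proc. ASIACRYPT}, 2013; arXiv:1304.3658.
\bibitem{Wyn75} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.
\bibitem{CsK78} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{Gal68} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{BDOT16} M.~Bardet, V.~Dragoi, A.~Otmani, and J.-P. Tillich, ``Algebraic properties of polar codes from a new polynomial formalism,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{GeHo00} O.~Geil and T.~H{\o}holdt, ``Footprints or generalized Bezout's theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.
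\bibitem{Har60} T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, 1960.
\bibitem{PSZ25} H.~D. Pfister, O.~Sprumont, and G.~Z\'emor, ``From bit to block: Decoding on erasure channels,'' preprint, 2025.
\bibitem{RaSp22} A.~Rao and O.~Sprumont, ``A criterion for decoding on the BSC,'' arXiv:2202.00240, 2022.
\bibitem{BTV12} M.~Bellare, S.~Tessaro, and A.~Vardy, ``Semantic security for the wiretap channel,'' in \emph{Proc. CRYPTO}, 2012.
\end{thebibliography}

\end{document}
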